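\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A counting proof of a BFC-theorem]{A counting proof of the BFC-theorem\\ for the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detomi, Donadze, Morigi and Shumyatsky proved that if every element of a group $G$ has at most $m$ conjugates under $\gamma_n(G)$, then $\gamma_{n+1}(G)$ has finite order bounded in terms of $m$ and $n$. We give a short proof by double counting, which shows that $G$ has at most $m^{n+1}$ commutators $[x_1,\dots,x_{n+1}]$. It uses neither Neumann's BFC-theorem nor Schur's theorem. We also give a self-contained proof of the version in which only conjugates by commutators $[x_1,\dots,x_n]$ are counted.
\end{abstract}

\maketitle

\section{Introduction}

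Let $G$ be a group, finite or infinite. Write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and for $S\subseteq G$ write $g^S=\{g^s:s\in S\}$. The sets of $\gamma_k$-values are
\[
X_1=G,\qquad X_{k+1}=\{[a,b]:a\in X_k,\ b\in G\},
\]
and $G_k=\gamma_k(G)=\langle X_k\rangle$ is the $k$th term of the lower central series. Throughout, $m$ and $n$ are positive integers.

\begin{thm}\label{A}
If $|g^{G_n}|\le m$ for all $g\in G$, then
\[
|X_{n+1}|\le m^{n+1}\qquad\text{and}\qquad |G_{n+1}|\le m^{(n+1)m^{n+2}}.
\]
\end{thm}

\begin{thm}\label{B}
If $|g^{X_n}|\le m$ for all $g\in G$, then the conclusions of Theorem~\ref{A} hold with $m$ replaced by $m^{2^{n-1}m}$.
\end{thm}

\subsection*{Previous work}
For $n=1$, the finiteness of $G_2$ is B.~H.~Neumann's BFC-theorem \cite{N}. Wiegold \cite{W} gave the first explicit bound, and Guralnick and Mar\'oti \cite{GM} proved $|G_2|\le m^{(7+\log_2m)/2}$, which is much smaller than our bound in that case.

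For general $n$, both theorems are due, with unspecified bounds, to Detomi, Donadze, Morigi and Shumyatsky \cite[Theorem~1.2 and Corollary~1.3]{DDMS}. Fern\'andez-Alcober and Morigi \cite{FM} had earlier treated the special case $|G_n:G_n\cap Z(G)|\le m$. An analogue for Chernikov groups was recently proved in \cite{CLS}.

The simplest previous proof known to us is the one in \cite{DDMS}. It starts from Neumann's theorem and bounds the subgroups $[G_j,G_n]$ for $j=n,\dots,1$ in turn. Each step passes to a quotient and uses an inner induction with the Hall--Witt identity, a lemma on short coset representatives, Schur's theorem for an auxiliary subgroup, and an argument with a conjugacy class of maximal size. The version for $X_n$ is then deduced from a theorem of Brazil, Krasilnikov and Shumyatsky \cite{BKS}.

\subsection*{What is new}
Our contribution is the proof, together with the explicit bounds, notably $|X_{n+1}|\le m^{n+1}$. One counting lemma and one induction give this bound. The classical device for shortening products of commutators then finishes Theorem~\ref{A}. The only result we quote in either proof is the textbook inclusion $[G_i,G_j]\le G_{i+j}$ \cite[5.1.11]{R}. In particular, the theorems of Neumann and Schur come out as special cases.

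The estimate $(*_k)$ in our induction also occurs in the proof of \cite[Lemma~2.1]{DDMS}. There it is obtained only modulo a subgroup $[G_j,G_n]$, which must separately be shown to be finite. Counting gives the estimate in $G$ itself, and this makes the rest of that argument unnecessary.

\subsection*{Borrowed ideas}
Bounding the number of commutators by showing that each is attained often is an idea used by Eberhard \cite[proof of Theorem~2.4]{E} and by Eberhard and Shumyatsky \cite[Section~5]{ES}, with both entries ranging over finite groups. The point of Lemma~\ref{count} is that one entry may range over an \emph{arbitrary set}. Lemma~\ref{collect} and Step~2 below adapt the collection argument of Dicman's lemma and the elementary proof of Schur's theorem usually attributed to Ornstein; compare \cite{Ro}. Lemma~\ref{power}, needed only for Theorem~\ref{B}, follows from an inequality that Calegari and Zhuang \cite[Section~2]{CZ} obtain from coverings of surfaces. We prove it directly.

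\subsection*{Conventions}
For $S\subseteq G$, let $S^l$ be the set of products of $l$ elements of $S$, with $S^0=\{1\}$. A subset $X$ is \emph{normal} if it is closed under conjugation. In that case $XS=SX$ for every $S\subseteq G$. Each $X_k$ is normal and contains $1$. It is also closed under inversion, since $[a,b]^{-1}=[a^b,b^{-1}]$. Hence $G_k$ is the increasing union of the sets $X_k^l$.

\section{Proof of Theorem \ref{A}}

\begin{lemma}\label{count}
Let $A$ be a subset of $G$ and $B$ a right coset of a subgroup $V$. Suppose that $|a^V|\le r$ for all $a\in A$ and $|b^A|\le m$ for all $b\in B$. Then there are at most $mr$ commutators $[a,b]$ with $a\in A$ and $b\in B$.
\end{lemma}

\begin{proof}
Let $c_i=[a_i,b_i]$, $1\le i\le t$, be distinct such commutators, and put $B_i=C_V(a_i)b_i\subseteq B$. Then $[a_i,b]=c_i$ for all $b\in B_i$. For fixed $b\in B$, the commutator $[a,b]=(b^a)^{-1}b$ takes at most $m$ values as $a$ ranges over $A$. So $b$ lies in $B_i$ for at most $m$ indices $i$.

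Each $C_V(a_i)$ has index at most $r$ in $V$, so $D=\bigcap_iC_V(a_i)$ has finite index $N$ in $V$. Now $B$ consists of $N$ right cosets of $D$, and each $B_i$ consists of at least $N/r$ of them. Hence $tN/r\le mN$, that is, $t\le mr$.
\end{proof}

\begin{lemma}\label{collect}
Let $X$ be a normal subset of $G$ such that $c^{d+1}\in X^d$ for all $c\in X$. If $Y\subseteq X$ and $|Y|\le t$, then $Y^{dt+1}\subseteq X^{dt}$.
\end{lemma}

\begin{proof}
In a product of $dt+1$ elements of $Y$, some factor $c$ occurs at least $d+1$ times. Move $d+1$ of these occurrences to the left, using $xc=cx^c$. The product is then seen to lie in $c^{d+1}X^{dt-d}\subseteq X^{dt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Step 1: counting commutators.} We prove by induction on $k=1,\dots,n$ that
\[
|a^{G_{n+1-k}}|\le m^k\qquad\text{for all }a\in X_k. \tag{$*_k$}
\]
Statement $(*_1)$ is the hypothesis. Assume $(*_k)$, take $x\in X_k$ and $y\in G$, and put
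\[
A=X_k\cap xG_n,\qquad B=G_{n+1-k}\,y,\qquad S=\{[a,b]:a\in A,\ b\in B\}.
\]
For every $b$, the set $b^A\subseteq(b^x)^{G_n}$ has at most $m$ elements. So Lemma~\ref{count}, with $V=G_{n+1-k}$ and $r=m^k$, gives $|S|\le m^{k+1}$.

If $k<n$ and $h\in G_{n-k}$, then $[x,h]\in G_n$ and $[y,h]\in G_{n+1-k}$. Thus $x^h\in A$ and $y^h\in B$, and so $[x,y]^h=[x^h,y^h]\in S$. This proves $(*_{k+1})$.

When we reach $k=n$, we have $A=X_n$ and $B=G$, so $S=X_{n+1}$. Therefore $|X_{n+1}|\le m^{n+1}$.

\smallskip
\emph{Step 2: shortening products.} Put $X=X_{n+1}$ and $t=m^{n+1}$. Let $c=[a,b]\in X$, where $a\in X_n$. Since $c\in G_n$, the orbit $b^{\langle c\rangle}$ has size $e\le m$, and $c^e$ commutes with $b$. As $cc^b=[a,b^2]$, we get
\[
c^{e+1}=c\,(c^b)^e=[a,b^2]\,(c^b)^{e-1}\in X^e.
\]
Hence $c^{m+1}\in X^m$. Lemma~\ref{collect} with $Y=X$ gives $X^{mt+1}\subseteq X^{mt}$. Thus $G_{n+1}=X^{mt}$, which has at most $t^{mt}=m^{(n+1)m^{n+2}}$ elements.
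\end{proof}

\section{Proof of Theorem \ref{B}}

As in \cite{DDMS}, one could now quote \cite{BKS} to obtain Theorem~\ref{B} with some bound. We instead use Lemma~\ref{collect} a second time.

\begin{lemma}\label{power}
In any group, if $c\in X_k$ and $d=2^{k-1}$, then $c^{d+1}\in X_k^d$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Assume the statement for $k$, put $d=2^{k-1}$, and let $c=[a,b]$ with $a\in X_k$. We must show that $c^{2d+1}\in X_{k+1}^{2d}$.

Write $c=pq$ with $p=a^{-1}$ and $q=a^b$, and let $P=p^G$ and $Q=q^G$. Then $PQ\subseteq X_{k+1}$, because $(a^u)^{-1}a^v=[a^u,u^{-1}v]$. Since $P$ and $Q$ are normal,
\begin{align*}
c^{2d+1}=(pq)^dp\cdot q(pq)^d
&\in (pQ)^dp\cdot q(Pq)^d\\
&=p^{d+1}q^{d+1}(PQ)^d\ \subseteq\ [a^{d+1},b]\,X_{k+1}^d .
\end{align*}
By induction $a^{d+1}\in X_k^d$. The identity $[uv,b]=[u,b]^v[v,b]$ then gives $[a^{d+1},b]\in X_{k+1}^d$, as required.
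\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $X=X_n$ and fix $g\in G$. Choose $Y\subseteq X$ with $|Y|\le m$ and $g^Y=g^X$. Then $g^{X^j}=g^{Y^j}$ for all $j\ge1$. Indeed, by induction and the normality of $X$,
\[
g^{X^{j+1}}=g^{Y^jX}=g^{XY^j}=g^{Y^{j+1}}.
\]
Let $l=2^{n-1}m$. Lemmas~\ref{collect} and~\ref{power} give $Y^{l+1}\subseteq X^l$, so
\[
g^{X^{l+1}}=g^{Y^{l+1}}\subseteq g^{X^l}.
\]
It follows that $g^{G_n}=g^{X^l}=g^{Y^l}$, which has at most $m^l$ elements. Now apply Theorem~\ref{A} with $m^l$ in place of $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} S. Brazil, A. Krasilnikov and P. Shumyatsky, \emph{Groups with bounded verbal conjugacy classes}, J. Group Theory \textbf{9} (2006), 127--137.

\bibitem{CZ} D. Calegari and D. Zhuang, \emph{Stable $W$-length}, arXiv:1008.2219.

\bibitem{CLS} M. Capasso, L. Lancellotti and P. Shumyatsky, \emph{On Chernikov-by-nilpotent groups}, Rend. Circ. Mat. Palermo (2) \textbf{75} (2026), article 81.

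\bibitem{DDMS} E. Detomi, G. Donadze, M. Morigi and P. Shumyatsky, \emph{On finite-by-nilpotent groups}, Glasg. Math. J. \textbf{63} (2021), 54--58; arXiv:1907.02798.

\bibitem{E} S. Eberhard, \emph{Commuting probabilities of finite groups}, Bull. Lond. Math. Soc. \textbf{47} (2015), 796--808; arXiv:1411.0848.

\bibitem{ES} S. Eberhard and P. Shumyatsky, \emph{Probabilistically nilpotent groups of class two}, arXiv:2108.02021.

\bibitem{FM} G. A. Fern\'andez-Alcober and M. Morigi, \emph{Generalizing a theorem of P.~Hall on finite-by-nilpotent groups}, Proc. Amer. Math. Soc. \textbf{137} (2009), 425--429.

\bibitem{GM} R. M. Guralnick and A. Mar\'oti, \emph{Average dimension of fixed point spaces with applications}, Adv. Math. \textbf{226} (2011), 298--308.

\bibitem{N} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{R} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

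\bibitem{Ro} M. Rosenlicht, \emph{On a result of Baer}, Proc. Amer. Math. Soc. \textbf{13} (1962), 99--101.

\bibitem{W} J. Wiegold, \emph{Groups with boundedly finite classes of conjugate elements}, Proc. Roy. Soc. London Ser. A \textbf{238} (1957), 389--401.

\end{thebibliography}

\end{document}
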